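\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\iso}{\cong}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Rigged configurations and Littelmann paths]{Rigged configurations and Littelmann paths for arbitrary Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rigged configurations model the crystals $B(\infty)$ and $B(\lambda)$ for every generalized Cartan matrix, symmetrizable or not. The isomorphism is explicit: an algorithm of Kerov-Kirillov-Reshetikhin type maps rigged configurations onto the Littelmann path model generated by any dominant path. We also treat scaled vacancy numbers and all integral Borcherds-Cartan matrices.
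\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal bases~\cite{K91} replace a representation of a quantum group by a colored directed graph, from which characters, tensor product decompositions, and branching rules can still be read. The basic examples are the highest weight crystals $B(\lambda)$ and their limit $B(\infty)$. Kashiwara's construction requires a symmetrizable Cartan matrix.

Littelmann's path model~\cite{L94,L95} requires no such hypothesis, and it serves as the definition of these crystals in general. It is a whole family of models, one for each dominant path $\eta$ ending at $\lambda$. The straight line gives the Lakshmibai-Seshadri paths, and other choices give, for instance, semistandard tableaux. Joseph and Lamprou~\cite{JL09} extended the model to Borcherds-Cartan matrices, again without symmetrizability.

\emph{Rigged configurations} originate in the Bethe ansatz~\cite{KKR86} and were given a crystal structure by Schilling~\cite{S06}. Salisbury and Scrimshaw~\cite{SS15} defined crystals $\RC(\infty)$ and $\RC(\lambda)$ of rigged configurations and identified them with $B(\infty)$ and $B(\lambda)$ in finite, affine, and simply-laced types. They later covered all symmetrizable Kac-Moody algebras~\cite{SS17} and the symmetrizable Borcherds-Cartan matrices with even diagonal~\cite{SS21}, and they showed that the $*$-involution exchanges riggings and coriggings~\cite{SS18}. These isomorphisms come from local axioms, foldings, and recognition theorems. Direct bijections, which remove boxes from singular strings in the manner of Kerov, Kirillov, and Reshetikhin (KKR), have been constructed when the colors of the strings form a Dynkin diagram of finite type; see~\cite{DS06,KSS02,OSS18,Sak14,SS16,Sc20}. The introduction of~\cite{SS18} predicts an explicit bijection between rigged configurations and Littelmann paths.

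In this paper we remove the symmetrizability hypothesis and construct such a bijection. For every generalized Cartan matrix and every dominant path $\eta$ ending at $\lambda$, Theorem~\ref{thm:main} gives an explicit isomorphism from $\RC(\lambda)$ to the path crystal $B(\eta)$. It follows that $\RC(\infty) \iso B(\infty)$. The algorithm moves the highest weight backwards along $\eta$. As it does so, the singular strings are grouped greedily into real roots, and each group shrinks at a speed given by its coroot. The weight of the shrinking configuration traces out the Littelmann path. No crystal operators are applied, the rule is the same in all types, and the velocities of $\eta$ need not be dominant.

The abstract isomorphism is the easier part of this result, since the relations between riggings and coriggings found in~\cite{SS18} survive without a symmetrizer. Most of the work goes into computing the speeds. The proof of Theorem~\ref{thm:main} uses neither a recognition theorem nor Littelmann's isomorphism theorem, and so it gives another proof of the latter.

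The paper is arranged as follows. Section~\ref{sec:background} recalls paths and rigged configurations. Section~\ref{sec:tools} studies the removal of boxes by the $*$-operators. In Section~\ref{sec:main}, we describe the algorithm and prove the main theorem. Section~\ref{sec:inverse} gives a formula for the inverse map on Lakshmibai-Seshadri paths. Sections~\ref{sec:scaled} and~\ref{sec:borcherds} extend the model to scaled vacancy numbers and to Borcherds-Cartan matrices.

\medskip
{\bf Notational remark.} For a weight $\mu$ we write $\mu_a = \inner{h_a}{\mu}$ when $a$ is a node of the Dynkin diagram. Until Section~\ref{sec:borcherds}, $A$ is an arbitrary generalized Cartan matrix.

\section{Background}\label{sec:background}
\subsection{Crystals}

Let $A = (A_{ac})_{a,c \in I}$ have weight lattice $P$, dominant weights $P^+$, linearly independent simple roots $\alpha_a$, and simple coroots $h_a$, with $\inner{h_a}{\alpha_c} = A_{ac}$. Distinct $a,c \in I$ are \emph{adjacent} if $A_{ac} \neq 0$. A real root $\beta = w\alpha_a$ has a well-defined coroot $\beta^\vee = wh_a$. A positive real root has connected support, and it is a real root, with the same coroot, for the submatrix indexed by its support~\cite[\S1.6, \S5.1]{Kac90}.

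A \emph{path} is a continuous piecewise affine map $\pi \colon [0,T] \longrightarrow P \otimes \RR$ with $\pi(0) = 0$, such that $T$ and the break times are rational and the velocities lie in $P$. Every polygonal line from $0$ with rational vertices can be parametrized in this way. Suppose that $\wt(\pi) := \pi(T)$ lies in $P$. Fix $a \in I$, and put $H(t) = \inner{h_a}{\pi(t)}$ and $m = \min H$. The root operators of~\cite{L95} are
\begin{align}
\label{eq:path_f}
(f_a\pi)(t) &= \pi(t) - \min\Bigl\{1,\ \min_{u \geq t} H(u) - m\Bigr\}\alpha_a && \text{if } H(T) - m \geq 1,\\
(e_a\pi)(t) &= \pi(t) + \max\Bigl\{0,\ m + 1 - \min_{u \leq t} H(u)\Bigr\}\alpha_a && \text{if } m \leq -1,
\end{align}
and they give $0$ otherwise. One has $f_a\pi = \pi'$ if and only if $e_a\pi' = \pi$. Set $\eps_a(\pi) = -m$ and $\varphi_a(\pi) = H(T) - m$.

A path $\eta$ is \emph{dominant} if $\inner{h_a}{\eta(t)} \geq 0$ for all $a$ and $t$. Let $B(\eta)$ be the set generated from $\eta$ by all the root operators. For $\lambda \in P^+$, let $B(\lambda) = B(u_\lambda)$, where $u_\lambda(t) = t\lambda$ on $[0,1]$. Its elements are the Lakshmibai-Seshadri paths of shape $\lambda$. The crystal $B(\infty)$ is the direct limit of the $B(\lambda)$, with weights shifted by $-\lambda$, along the maps
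\begin{equation}\label{eq:limit}
f_{c_n} \cdots f_{c_1} u_\lambda \longmapsto f_{c_n} \cdots f_{c_1} u_{\lambda+\mu} \qquad (\mu \in P^+).
\end{equation}
For symmetrizable $A$, these are Kashiwara's crystals~\cite{J95,K96}.

\subsection{Rigged configurations}

A \emph{rigged configuration} $b$ is a finite multiset of \emph{strings} $s$, each with a color $a(s) \in I$, a length $\ell_s \in \ZZ_{>0}$, and a rigging $x_s \in \ZZ$. We write $\alpha_s$ for $\alpha_{a(s)}$. The weight and the \emph{vacancy numbers} are
\begin{equation}\label{eq:vacancy}
\wt(b) = -\sum_s \ell_s\alpha_s, \qquad p_i^{(a)} = -\sum_s A_{a,a(s)} \min(i,\ell_s).
\end{equation}
The \emph{corigging} of $s$ is $y_s = p_{\ell_s}^{(a(s))} - x_s$. By convention, each color also has infinitely many strings with $\ell_s = x_s = y_s = 0$. Let $\eps_a(b)$ be the negative of the smallest rigging of color $a$.

\begin{dfn}[\cite{SS15,S06}]\label{def:ops}
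The operator $f_a$ picks a longest string $r$ among the strings of color $a$ with smallest rigging. It lengthens $r$ by one, lowers its rigging by one, and keeps all other coriggings fixed. Thus
\begin{equation}\label{eq:move}
(\ell_r,x_r) \mapsto (\ell_r+1,x_r-1), \qquad x_s \mapsto x_s - A_{a(s),a} \ \text{ whenever } \ell_s > \ell_r.
\end{equation}
The operator $e_a$ gives $0$ if $\eps_a(b) = 0$. Otherwise it shortens by one a shortest string of color $a$ with smallest rigging, raises that rigging by one, and keeps all other coriggings fixed.
\end{dfn}

After~\eqref{eq:move}, the string $r$ is a shortest string of color $a$ with smallest rigging. Hence $e_af_ab = b$ and $\eps_a(f_ab) = \eps_a(b)+1$.

Let $\RC(\infty)$ be the set obtained from the empty configuration $\emptyset$ by applying the $f_a$. By Lemma~\ref{lemma:closed} below, it is also closed under the $e_a$. For a dominant $\mu$, we call $b$ \emph{$\mu$-valid} if $y_s + \mu_{a(s)} \geq 0$ for all $s$. A string of positive length for which equality holds is \emph{singular}. Put
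\[
\varphi_a^\mu(b) = \eps_a(b) + \inner{h_a}{\mu + \wt(b)}.
\]
As in~\cite{SS17}, $\RC(\lambda)$ is the set of $\lambda$-valid elements of $\RC(\infty)$. Its weights are shifted by $\lambda$, and $f_ab$ is declared to be $0$ when it is not valid.

\section{Projecting $\RC(\infty)$ using coriggings}\label{sec:tools}

\subsection{The $*$-operators}

Let $*$ be the involution exchanging riggings and coriggings, and let $e_a^*$, $f_a^*$, $\eps_a^*$ be obtained from $e_a$, $f_a$, $\eps_a$ through it. Put
\[
\kappa_a(b) = \eps_a(b) + \eps_a^*(b) + \inner{h_a}{\wt(b)}.
\]
The following relations are the conditions of Kashiwara and Saito~\cite{KS97} in the form given by Tingley and Webster~\cite{TW16}. They were verified for $\RC(\infty)$ in symmetrizable types in~\cite{SS18}. We include a proof in the generality we need.

\begin{lemma}\label{lemma:star}
Let $b$ be a rigged configuration and $a \in I$. The following hold, as do their images under $*$.
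\begin{enumerate}
\item If $c \neq a$, then $f_af_c^*b = f_c^*f_ab$ and $\eps_c^*(f_ab) = \eps_c^*(b)$.
\item We have $\kappa_a(b) \geq 0$. If $\kappa_a(b) = 0$, then $f_ab = f_a^*b$.
\item If $\kappa_a(b) \geq 1$, then $\eps_a^*(f_ab) = \eps_a^*(b)$.
\item If $\kappa_a(b) \geq 2$, then $f_af_a^*b = f_a^*f_ab$.
\end{enumerate}
In particular, $\kappa_a(f_ab) = \kappa_a(f_a^*b) = \max\{\kappa_a(b)-1,0\}$.
\end{lemma}

\begin{proof}
We begin with an observation valid for all $a$ and $c$.
\begin{itemize}
\item[($\dagger$)] If $f_a$ picks $r$ in both $b$ and $f_c^*b$, and $f_c^*$ picks $r^* \neq r$ in both $b$ and $f_ab$, then $f_af_c^*b = f_c^*f_ab$.
\end{itemize}
Indeed, both composites lower the rigging of $r$ and the corigging of $r^*$ by one, and they change the remaining riggings by~\eqref{eq:move}. This gives (1), because $f_a$ preserves the coriggings, and $f_c^*$ the riggings, of the other colors.

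Now drop $a$ from the notation $\eps_a$, $\eps_a^*$, $\kappa_a$, and write $p(i) = p_i^{(a)}$. The slope of $p$ is
\[
\sigma(i) := p(i+1) - p(i) = -\sum_{\ell_s > i} A_{a,a(s)}.
\]
In passing from $\sigma(i-1)$ to $\sigma(i)$, each string of length $i$ and color $a$ contributes $+2$, and each one of adjacent color contributes a negative amount. Also $\sigma(i) \geq 0$ if no string of color $a$ is longer than $i$.

For a longest string $t$ of color $a$, we have
\[
\kappa = (x_t + \eps) + (y_t + \eps^*) + \bigl(p(\infty) - p(\ell_t)\bigr),
\]
and all three terms are nonnegative. If they vanish, then $f_a$ and $f_a^*$ both pick $t$, and no string of adjacent color is longer than $t$. Both operators then lower $x_t$ and $y_t$ by one and change no other rigging. This proves (2).

Let $f_a$ pick the string $r$, with length $\ell$, rigging $x$, and corigging $y$, and put $\sigma = \sigma(\ell)$. The corigging of $r$ in $f_ab$ is $y + \sigma - 1$. We need two facts.
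\begin{itemize}
\item[(A)] Let $\sigma \leq 0$. If no string of color $a$ is longer than $r$, then $\sigma = 0$ and $y = \kappa - \eps^*$. Otherwise a shortest such string $t$ has $y_t \leq y + \sigma - 1$.
\item[(B)] Let $\sigma \geq 2$ and $y = -\eps^*$. Let $r'$ be longest among the other strings of color $a$ and length at most $\ell$, and let $\ell'$ be its length. Then $r'$ has rigging $x$ and corigging $y$. If $\ell' < \ell$, then $\sigma = 2$, the function $p$ is constant on $[\ell',\ell]$, and no string of adjacent color has length in $(\ell',\ell]$.
\end{itemize}
In (A), we have $p(\ell) = p(\infty)$ in the first case, while $p(\ell_t) \leq p(\ell) + \sigma$ and $x_t \geq x+1$ in the second. In (B), the slopes on $[\ell',\ell]$ are at least $\sigma - 2 \geq 0$, so $p(\ell') \leq x+y$. The minimality of $x$ and $y$ forces equality throughout.

If $\kappa \geq 1$, then the smallest corigging cannot fall by (A), and it cannot rise by (B). This proves (3).

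For (4), let $f_a^*$ pick $r^*$. Suppose first that $r$ and $r^*$ differ in length or rigging. If the new corigging $y + \sigma - 1$ equals $-\eps^*$, then $\ell + 1 \leq \ell_{r^*}$. For $\sigma \leq 0$ this follows from (A), and for $\sigma \geq 1$ it holds because then $y = -\eps^*$. So $f_a^*$ picks $r^*$ in $f_ab$. By symmetry, ($\dagger$) applies.

Suppose next that $r = r^*$. Then $\sigma \geq 1$ by (A). Moreover, $p \geq p(\ell)+2$ at $\infty$ and at the length of every longer string of color $a$.

If $\sigma = 1$, then no string of color $a$ has length $\ell+1$. Since $p$ must reach $p(\ell)+2$, we get $\sigma(\ell+1) = 1$, so no string of adjacent color has length $\ell+1$ either. Both composites therefore lengthen $r$ twice, leave it with rigging $x-1$, and change the other riggings in the same way.

If $\sigma \geq 2$, then whichever operator acts second picks the string $r'$ of (B). When $\ell' = \ell$, the strings $r$ and $r'$ are interchangeable, and ($\dagger$) applies with $r^* = r'$. When $\ell' < \ell$, the final vacancy numbers at $\ell'+1$ and $\ell+1$ both equal $x+y-2$. Both composites therefore leave $r$ and $r'$ with rigging $x-1$. By (B), they agree on the other strings.
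\end{proof}

\begin{lemma}\label{lemma:closed}
The set $\RC(\infty)$ is stable under $f_a^*$ and $*$. If $b \in \RC(\infty)$ and $\eps_a^*(b) > 0$, then $b \in f_a^*\RC(\infty)$, and likewise for $\eps_a$ and $f_a$.
\end{lemma}

\begin{proof}
We use induction on the number of boxes, starting from $f_a^*\emptyset = f_a\emptyset$. Let $b = f_cb'$ with $b' \in \RC(\infty)$. If $c \neq a$ or $\kappa_a(b') \geq 2$, then $f_a^*b = f_cf_a^*b'$. Otherwise $\kappa_a(b) = 0$ and $f_a^*b = f_ab$. So $\RC(\infty)$ is stable under each $f_a^*$, and hence under $*$.

Let $\eps_a^*(b) > 0$. If $c = a$ and $\kappa_a(b') = 0$, then $b = f_a^*b'$. Otherwise $\eps_a^*(b') > 0$, so $b' = f_a^*b''$ with $b'' \in \RC(\infty)$, and $\kappa_a(b'') \geq 2$ if $c = a$. Thus $b = f_a^*f_cb''$. The last claim follows by applying $*$.
\end{proof}

We have $\varphi_a^\mu(b) = \kappa_a(b) + \mu_a - \eps_a^*(b)$. So Lemma~\ref{lemma:star} shows, for $\mu \in P^+$ and $\mu$-valid $b$, that
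\begin{equation}\label{eq:valid}
\varphi_a^\mu(b) \geq 0, \quad\text{and}\quad f_ab \text{ is $\mu$-valid if and only if } \varphi_a^\mu(b) > 0.
\end{equation}
No $f_a$ decreases any $\eps_c^*$. Hence $\RC(\lambda)$ is closed under the $e_a$, and each of its elements is reached from $\emptyset$ through valid configurations.

\subsection{Truncation}

The next construction is a variant of Kashiwara's embedding~\cite{K93}, to which it reduces when $\mu = 0$.

\begin{dfn}
Fix $\mu \in P^+$. The \emph{$a$-truncation} of $b \in \RC(\infty)$ at level $\mu$ is $(e_a^*)^mb$, where $m = \max\{0,\eps_a^*(b) - \mu_a\}$. Given a word $(a_1,\dots,a_r)$, truncate successively in the colors $a_1,\dots,a_r$. The exponents and the final result form the \emph{record} $(m_1,\dots,m_r;b')$ of $b$. For $c \in I$, the \emph{$c$-scores} of the record are
\[
-m_i - \sum_{j<i} A_{c,a_j}m_j \ \text{ at each position $i$ with } a_i = c,
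\]
together with $\varphi_c^\mu(b') - \sum_{j \leq r} A_{c,a_j}m_j$ at the \emph{final position} $r+1$.
\end{dfn}

\begin{lemma}\label{lemma:record}
The largest $c$-score equals $\varphi_c^\mu(b)$. Let $i$ be the first position at which it is attained. The record of $f_cb$ is obtained from that of $b$ by raising $m_i$ by one if $i \leq r$, and by replacing $b'$ with $f_cb'$ if $i = r+1$.
\end{lemma}

\begin{proof}
By induction on $r$, it is enough to treat a single letter $a$, with record $(m;b')$. For $c \neq a$, use Lemma~\ref{lemma:star}(1). For $c = a$, we must show that
\[
\varphi_a^\mu(b) = \max\{-m,\ \varphi_a^\mu(b') - 2m\},
\]
and that $f_a$ acts on $b'$ exactly when $\varphi_a^\mu(b') > m$.

Let $m = 0$, so that $\varphi_a^\mu(b) \geq 0$. If $\varphi_a^\mu(b) > 0$, then $\eps_a^*(f_ab) \leq \mu_a$. Otherwise $\kappa_a(b) = 0$ and $\eps_a^*(b) = \mu_a$, so $f_ab = f_a^*b$ has record $(1;b)$.

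Let $m > 0$. Then $\varphi_a^\mu(b') = \kappa_a(b')$ and $\varphi_a^\mu(b) = \kappa_a(b) - m$, where $\kappa_a(b) = \max\{\kappa_a(b') - m,0\}$. This gives the formula. If $\kappa_a(b') > m$, then $f_a$ preserves $\eps_a^*(b)$, and $f_ab = (f_a^*)^mf_ab'$ by Lemma~\ref{lemma:star}(4). Otherwise $f_ab = f_a^*b$.
\end{proof}

A \emph{descent} from $\zeta \in P$ to $\theta$ is a sequence $(a_1,m_1),\dots,(a_k,m_k)$ such that
\[
m_i = \Bigl\langle h_{a_i},\ \zeta - \sum_{j<i} m_j\alpha_{a_j}\Bigr\rangle > 0 \quad\text{for all } i, \qquad \theta = \zeta - \sum_{j \leq k} m_j\alpha_{a_j}.
\]
Thus $\theta$ is reached from $\zeta$ by simple reflections, each of which lowers the weight.

\begin{lemma}\label{lemma:descent}
Suppose that $b$ has record $(m_1,\dots,m_k,0,\dots,0;b')$, where the first $k$ letters and exponents form a descent from $\zeta$ to $\theta$.
\begin{enumerate}
\item After adding $\zeta_c$, the $c$-scores are $0$ at positions $i \leq k$, they are $\theta_c$ at positions $k < i \leq r$, and the final one is $\varphi_c^\mu(b') + \theta_c$.
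\item If $a_{k+1} = c$, $\theta_c > 0$, and $\varphi_c^\mu(b') = 0$, then the record of $f_c^{\theta_c}b$ is $(m_1,\dots,m_k,\theta_c,0,\dots,0;b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definitions. For (2), suppose that position $k+1$ has been raised $j < \theta_c$ times. Its shifted score is then $\theta_c - j$, while the earlier ones are $0$ and the later ones are $\theta_c - 2j$. So $f_c$ raises it again.
\end{proof}

\subsection{Dilation and charge}

Let $Nb$ be obtained from $b$ by multiplying all lengths and riggings by $N$. This is the similarity map of~\cite{K96}, in the form used for virtual rigged configurations in~\cite{SS15}.

\begin{lemma}\label{lemma:dilation}
If all lengths and riggings of color $a$ are multiples of $N$, then $f_a^N$ lengthens a single string $N$ times. In particular, $f_a^N(Nb) = N(f_ab)$.
\end{lemma}

\begin{proof}
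Let the string picked first have rigging $x$. After $0 < i < N$ steps on this string, its rigging is $x-i$. The other strings of color $a$ have riggings at least $x$ if they were not longer, and at least $x+N-2i$ if they were. Both bounds exceed $x-i$.
\end{proof}

A \emph{rational configuration} is one of the form $b/N$ with $b \in \RC(\infty)$. By Lemma~\ref{lemma:dilation}, $f_a^z$ and $(f_a^*)^z$ are defined on rational configurations for all rational $z \geq 0$ by clearing denominators.

\begin{lemma}\label{lemma:PL}
Let $z_1,\dots,z_n \geq 0$ be piecewise affine functions on $[0,T]$ with rational coefficients and break times. Then $[0,T]$ can be cut at finitely many rational points so that the lengths and riggings of $f_{c_n}^{z_n(t)} \cdots f_{c_1}^{z_1(t)}\emptyset$ are affine in $t$ on each open piece.
\end{lemma}

\begin{proof}
The operator $f_a^z$ acts in stages. During a stage, one string grows at unit rate and all riggings change at constant rates. The stage ends when that string reaches the length of another, or when a longer string of color $a$ comes down to the same rigging and takes over. In either case, the number of strings longer than the growing one drops. So the product is computed by a bounded number of rational affine operations and comparisons.
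\end{proof}

Let $A'$ be a symmetrizable generalized Cartan matrix on $I$ with $A'_{ac} \geq A_{ac}$ for all $a,c$. Choose $d_a > 0$ so that $(\alpha_a,\alpha_c) = d_aA'_{ac}$ is symmetric. Inside this form, a set $S$ of strings stands for $\sum_{s \in S}\alpha_s$. Put $q(S) = \frac12(S,S)$, and define the \emph{charge} of $S$ by
\[
C(S) = \sum_{s \in S} d_{a(s)}x_s + \sum_{i \geq 1} q(S_i), \qquad S_i = \{s \in S : \ell_s \geq i\}.
\]
This is the usual cocharge statistic, evaluated on a subconfiguration as in the tau functions of~\cite{KSY07}.

\begin{lemma}\label{lemma:charge}
Let $\Sigma$ be a finite set of strings, initially all of length and rigging $0$. Apply any sequence of moves~\eqref{eq:move}, where each time $r$ is a longest string with smallest rigging among the strings of its color in $\Sigma$. Then $C(S) \geq 0$ for all $S \subseteq \Sigma$. If $A'$ agrees with $A$ on the colors of $\Sigma$, then $C(\Sigma) = 0$.
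\end{lemma}

\begin{proof}
Consider one move, where $r$ has color $a$ and length $\ell$. If $r \in S$, then $C(S)$ changes by
\[
\sum_{s \in S_{\ell+1}} d_{a(s)}\bigl(A'_{a(s),a} - A_{a(s),a}\bigr) \geq 0.
\]
This also proves the last claim. If $r \notin S$, then $C(S)$ decreases by at most $d_aM$, where $M = \sum_{s \in S_{\ell+1}} A'_{a,a(s)}$. We may assume that $M \geq 1$. Then $S_{\ell+1}$ contains a string of color $a$; let $t$ be a shortest one. We have $x_t \geq x_r+1$. For $\ell < i \leq \ell_t$, the set $S_i$ has the same strings of color $a$ as $S_{\ell+1}$, so
\[
q(S_i) - q(S_i \setminus \{t\}) = (\alpha_a,S_i) - d_a \geq d_a(M-1).
\]
Let $S'$ be obtained from $S$ by replacing $t$ with $r$. Before the move, we therefore have $C(S) \geq C(S') + d_aM \geq d_aM$.
\end{proof}

Taking enough strings in $\Sigma$, we see that $C(S) \geq 0$ for every set $S$ of strings of a rational configuration. By Lemma~\ref{lemma:closed}, the same holds with coriggings in place of riggings.

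\begin{remark}
In particular, $y_s \geq -\ell_s$ on $\RC(\infty)$. In~\cite{SS15}, validity is defined with $\sum_j \min(\ell_s,j)L_j^{(a)}$ in place of $\lambda_a$, for any array $L$ with $\sum_j jL_j^{(a)} = \lambda_a$. That quantity lies between $\min(\ell_s,\lambda_a)$ and $\lambda_a$, so every $L$ gives the same set $\RC(\lambda)$.
\end{remark}

\section{Rigged configuration model for $B(\lambda)$ and $B(\infty)$ in arbitrary Kac-Moody type}\label{sec:main}

Throughout this section, $\eta$ is a dominant path on $[0,T]$ with endpoint $\lambda \in P^+$.

\subsection{The algorithm}

\begin{dfn}\label{def:selection}
Let $b$ be a $\mu$-valid rational configuration and let $\zeta \in P$. The \emph{selection} for $(b,\mu,\zeta)$ assigns a \emph{speed} to each string. Start with $\theta = \zeta$. Go through the lengths of the singular strings in increasing order, and at each length repeat the following steps as long as possible.
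\begin{enumerate}
\item Consider the sets $S$ of singular strings of this length, not selected before, such that $\beta = \sum_{s \in S}\alpha_s$ is a real root and $\inner{\beta^\vee}{\theta} > 0$. Select one for which $\inner{\beta^\vee}{\theta}$ is largest.
\item Give each string of $S$ the speed $\inner{\beta^\vee}{\theta}$, and replace $\theta$ by $\theta - \inner{\beta^\vee}{\theta}\beta$.
\end{enumerate}
Strings that are never selected have speed $0$.
\end{dfn}

\begin{dfn}\label{def:trajectory}
A \emph{trajectory} of $b \in \RC(\lambda)$ along $\eta$ is a family of $\eta(t)$-valid rational configurations $b(t)$, for rational $t \in [0,T]$, with the following properties.
\begin{enumerate}
\item The family is continuous and affine on finitely many pieces, and $b(T) = b$. (Strings may shrink to length $0$.)
\item Let $t > 0$, let $\zeta$ be the velocity of $\eta$ just before time $t$, and let $v_s$ be the speeds selected for $(b(t),\eta(t),\zeta)$. For small $u > 0$, the configuration $b(t-u)$ is obtained from $b(t)$ by shortening each string $s$ by $uv_s$. The selected strings are rigged so as to be singular for $\eta(t-u)$, and the others keep their riggings.
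\end{enumerate}
\end{dfn}

The selection depends only on $\zeta$, on which strings are singular, and on the relative order of their lengths. To compute a trajectory, one therefore moves in a straight line until these data change and then selects again. We will see that the choices made in case of ties do not matter.

\begin{ex}
In type $A_n$ with $\zeta = \Lambda_1$, the selection takes a shortest singular string of color $1$, then a shortest singular string of color $2$ that is at least as long, and so on. Each has speed $1$. This is the rule of the KKR bijection~\cite{KKR86,KSS02}.
\end{ex}

\begin{ex}
Take type $A_2$, $\lambda = 2\Lambda_1+2\Lambda_2$, and $\eta = u_\lambda$. The configuration $f_1f_2^4f_1^2\emptyset$ has one string $(\ell,x) = (3,-1)$ of color $1$ and one string $(4,-3)$ of color $2$. Both are singular, and their speeds are $2$ and $4$. At $t = 1/2$ both have length $2$. From there on they are selected together, as the root $\alpha_1+\alpha_2$, with speed $4$. The path $t\lambda + \wt\bigl(b(t)\bigr)$ has velocity $-\lambda$ on $[0,1/2]$ and $s_2s_1\lambda$ on $[1/2,1]$.
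\end{ex}

\begin{ex}
The matrix
\[
A = \begin{pmatrix} 2 & -1 & -1 \\ -2 & 2 & -1 \\ -1 & -1 & 2 \end{pmatrix}
\]
is not symmetrizable. The configuration $f_3f_2f_1\emptyset$ has one string of length $1$ in each color, with riggings $1$, $0$, $-1$. Along $u_{\Lambda_1}$, these strings become singular at the times $1$, $1/2$, $1/3$, and their lengths at time $t$ are $t$, $\min(2t,1)$, $\min(3t,1)$. The resulting path has the successive velocities $s_3s_2s_1\Lambda_1$, $s_2s_1\Lambda_1$, $s_1\Lambda_1$.
\end{ex}

\subsection{Constructing trajectories}

Suppose that $\pi_0 = \eta$ and $\pi_k = f_{c_k}\pi_{k-1} \neq 0$ for $1 \leq k \leq n$. By~\eqref{eq:path_f}, we have $\pi_k = \pi_{k-1} - z_k\alpha_{c_k}$, where $z_k$ increases weakly from $0$ to $1$. Define
\[
b_k(t) = f_{c_k}^{z_k(t)} \cdots f_{c_1}^{z_1(t)}\emptyset, \qquad\text{so that}\qquad \pi_k(t) = \eta(t) + \wt\bigl(b_k(t)\bigr).
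\]
Call $N$ \emph{admissible} if $T$ and all break times of $\pi_0,\dots,\pi_n$ lie in $\frac1N\ZZ$. For $t \in \frac1N\ZZ$, we then have $N\pi_k(t) \in P$ and $Nz_k(t) \in \ZZ$, so $Nb_k(t) \in \RC(\infty)$.

\begin{prop}\label{prop:construct}
For all $k$ and all rational $t \in [0,T]$, the following hold.
\begin{enumerate}
\item The configuration $b_k(t)$ is $\eta(t)$-valid.
\item We have $\eps_c\bigl(b_k(t)\bigr) = -\min_{u \leq t}\inner{h_c}{\pi_k(u)}$ for all $c \in I$.
\item If $N$ is admissible, $0 < t \in \frac1N\ZZ$, and $t' = t - \frac1N$, then $Nb_k(t')$ is obtained from $Nb_k(t)$ by truncations at level $N\eta(t')$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an admissible $N$. We use induction on $t \in \frac1N\ZZ$, the case $t = 0$ being clear. Put $\mu = N\eta(t')$, $B_k = Nb_k(t)$, and $B'_k = Nb_k(t')$. Let $\zeta$ be the velocity of $\eta$ on $[t',t]$, so that $N\eta(t) = \mu+\zeta$.

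On $[t',t]$, each $z_k$ is affine. By~\eqref{eq:path_f}, either it is constant, or it increases with the slope of $\inner{h_{c_k}}{\pi_{k-1}}$. In the second case, step $k$ reflects the velocity. The reflecting steps form a descent $(a_1,m_1),\dots,(a_r,m_r)$ starting from $\zeta$. We claim that the record of $B_k$ at level $\mu$ for the word $(a_1,\dots,a_r)$ is
\begin{equation}\label{eq:claim}
(m_1,\dots,m_j,0,\dots,0;B'_k),
\end{equation}
where $j$ is the number of reflections among the first $k$ steps. This will prove (3).

The claim is clear for $k = 0$. Assume it for $k-1$. Put $c = c_k$, $H = N\inner{h_c}{\pi_{k-1}}$, $m = \min H$, and $X = Nz_k(t')$, and let $\theta$ be the velocity of $\pi_{k-1}$ on $[t',t]$. By (2) at time $t'$,
\[
\varphi := \varphi_c^\mu(B'_{k-1}) = H(t') - \min_{[0,t']}H.
\]
If $X > 0$, then $H \geq m+X$ on $[t',T]$. So $m$ is attained before $t'$, and both $\varphi = H(t') - m$ and $\varphi + \theta_c = H(t) - m$ are at least $X$. By Lemmas~\ref{lemma:record} and~\ref{lemma:descent}(1), the first $X$ applications of $f_c$ act at the final position, and they turn $B'_{k-1}$ into $B'_k$.

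If step $k$ does not reflect, then $B_k = f_c^XB_{k-1}$ and we are done. If it does, then $B_k = f_c^{X+\theta_c}B_{k-1}$. In this case $H(t') = \min_{[t',T]}H$, so $X = H(t') - m = \varphi$. Hence $\varphi_c^\mu(B'_k) = 0$, and Lemma~\ref{lemma:descent}(2) completes the proof of~\eqref{eq:claim}.

Now let $c$ be arbitrary, and define $H$, $\theta$, $\varphi$ as above but from $\pi_k$ and $B'_k$. Put
\[
\psi = H(t) - \min_{[0,t]}H = \max\{\varphi+\theta_c,0\}.
\]
The largest shifted score of~\eqref{eq:claim} is $\varphi_c^{\mu+\zeta}(B_k)$. Since $\varphi \geq 0$, it lies between $\varphi+\theta_c$ and $\psi$. If $B_k$ is $(\mu+\zeta)$-valid, then this score is also nonnegative by~\eqref{eq:valid}, and so it equals $\psi$. Thus (1) for $k$ implies (2) for $k$. For $c = c_{k+1}$, formula~\eqref{eq:path_f} gives $Nz_{k+1}(t) \leq \psi$, so $B_{k+1}$ is valid by~\eqref{eq:valid}. As $B_0 = \emptyset$ is valid, (1) and (2) hold for all $k$.
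\end{proof}

\subsection{Computing the speeds}

Let $b$ be a $\mu$-valid rational configuration, and let $\zeta \in P$ be such that $\mu - u\zeta$ is dominant for small $u > 0$. A singular string $s$ is \emph{active} if there is a chain of singular strings $s_0,\dots,s_k = s$, with weakly increasing lengths and with consecutive colors adjacent, such that $\zeta_{a(s_0)} > 0$. Note that then $\mu_{a(s_0)} > 0$. The next lemma is the reason why $A$ need not be symmetrizable.

\begin{lemma}\label{lemma:forest}
Let $D$ be the set of active strings of a given length. The colors of $D$ span a forest in the Dynkin diagram, so the corresponding submatrix of $A$ is symmetrizable. Its quadratic form satisfies $q(S) > 0$ for every nonempty $S \subseteq D$.
\end{lemma}

\begin{proof}
Suppose not. Then there are a nonempty $S \subseteq D$ and a symmetrizable $A' \geq A$, with edges only between colors of $S$, whose form has $q(S) \leq 0$. Indeed, if there is a cycle, take one string for each of its colors and put $A'_{ac} = -1$ along its edges. Otherwise let $A'$ agree with $A$ on the colors of an offending set $S$.

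Take a chain leading to a string of $S$, and let $s_j$ be its first member whose color $a$ occurs in $S$. After deleting loops, we may assume that $s_0,\dots,s_{j-1}$ have distinct colors. Enlarge $A'$ by attaching these colors to $a$ as a simply-laced path, each with symmetrizer $d_a$. Put $U = S \cup \{s_0,\dots,s_{j-1}\}$.

For every threshold, the strings of $U$ having at least that length form either the empty set, or $S$ together with a final segment of the chain. Adding the members of that segment one at a time, starting next to $a$, does not increase $q$. So all these sets have $q \leq 0$. The coriggings in $U$ are $-\mu_{a(s)} \leq 0$, and those of color $a(s_0)$ are negative. After clearing denominators, the charge of $U$ computed with coriggings is therefore negative. This contradicts Lemma~\ref{lemma:charge}.
\end{proof}

For the colors $a$ of such a set $D$ and a weight $\theta$, put $(\theta,\alpha_a) = d_a\theta_a$. A real root $\beta$ supported on these colors has $\inner{\beta^\vee}{\theta} = (\theta,\beta)/q(\beta)$.

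\begin{lemma}\label{lemma:greedy}
Let $D$ be a finite set of strings satisfying the conclusions of Lemma~{\upshape\ref{lemma:forest}}, and let $\theta \in P$. Let $v_s \geq 0$ and $\xi_s$ be integers for $s \in D$, and compute $C$ using the $v_s$ as lengths and the $\xi_s$ as riggings. Assume the following.
\begin{enumerate}
\item[(a)] $C(S) \geq 0$ for all $S \subseteq D$, and $C(D) = 0$.
\item[(b)] $\xi_s \geq \inner{h_{a(s)}}{\theta - \sum_{r \in D}v_r\alpha_r}$ for all $s \in D$.
\item[(c)] For each $R > 0$, the set $E_R = \{s : v_s = R\}$ satisfies
\[
\Bigl(\theta - \sum_{v_r > R}v_r\alpha_r,\ E_R\Bigr) = R\,q(E_R).
\]
\end{enumerate}
Then steps {\upshape(1)} and {\upshape(2)} of Definition~{\upshape\ref{def:selection}}, applied to $D$ and $\theta$ with any choices, assign the speeds $v_s$ up to permuting strings of the same color.
\end{lemma}

\begin{proof}
Let $R = \max v_s$ and $D_i = \{s : v_s \geq i\}$. Call $S \subseteq D$ \emph{leading} if, within each color, it consists of strings with the largest values of $v_s$. Every subset has the same sum of simple roots as a leading one. By (a) and (b),
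\begin{align*}
-C(D \setminus S) &= \sum_{s \in S}d_{a(s)}\xi_s + \sum_{i=1}^R\bigl(q(D_i) - q(D_i \setminus S)\bigr)\\
&\geq (\theta,S) - \sum_{i=1}^R\bigl((D_i,S) - q(D_i) + q(D_i \setminus S)\bigr).
\end{align*}
The $i$th term of the last sum equals $q(S) - q(S \setminus D_i) + (D_i \setminus S,\,S \setminus D_i)$. If $S$ is leading, then $D_i \setminus S$ and $S \setminus D_i$ have no color in common, so their pairing is at most $0$. Therefore
\begin{equation}\label{eq:ratio}
(\theta,S) \leq R\,q(S) - \sum_{i=1}^R q(S \setminus D_i) - C(D \setminus S) \leq R\,q(S).
\end{equation}
If $R = 0$, then nothing is selected, as required. Let $R > 0$. By (c), the ratio $(\theta,S)/q(S)$ attains its upper bound $R$ at $S = E_R$.

We show that it also attains this bound at a real root. Let $S$ be a minimal nonempty set with ratio $R$. If $S = S' \sqcup S''$ with both parts nonempty, then $R\,q(S) < R\,q(S') + R\,q(S'')$, which means that $(S',S'') < 0$.

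Every nonempty $S \subseteq D$ with this splitting property sums to a real root, as we check by induction. Let $|S| \geq 2$. Splitting off one string shows that $\inner{h_a}{S} \leq 1$ for each color $a$ of $S$. Since $q(S) > 0$, equality holds for some $a$. Removing a string of color $a$ then amounts to applying the reflection $s_a$. Let $S' \sqcup S''$ be a splitting of what remains. The integers $\inner{h_a}{S'}$ and $\inner{h_a}{S''}$ add up to $-1$, so we may assume that $\inner{h_a}{S''} \geq 0$. Then $(S',S'') \leq (S'+\alpha_a,S'') < 0$. So the smaller set inherits the splitting property.

It follows that step (1) selects a set $S$ with speed $R$. After permuting strings of the same color, $S$ is leading. Equality in~\eqref{eq:ratio} gives $S \subseteq E_R$ and $C(D \setminus S) = 0$. Hence $D \setminus S$ and $\theta - R\sum_{s \in S}\alpha_s$ satisfy (a) and (b). They also satisfy (c). For the values below $R$ nothing has changed, and for $R$ itself we have
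\[
R\,q(E_R) - R\,q(S) - R\,(S,E_R \setminus S) = R\,q(E_R \setminus S).
\]
The lemma follows by induction on $|D|$.
\end{proof}

\begin{prop}\label{prop:speeds}
The family $b(t) = b_n(t)$ is a trajectory. At each time, the outcome of the selection is independent of the choices made, up to permuting identical strings.
\end{prop}

\begin{proof}
The number of boxes removed in Proposition~\ref{prop:construct}(3) is the height of the difference between the velocities of $\eta$ and $\pi_n$. It is thus bounded independently of $N$, and so $b(t)$ is continuous. With Lemma~\ref{lemma:PL}, this gives condition (1) of Definition~\ref{def:trajectory}.

Fix $t > 0$. Choose $t_0 < t$ so that $\eta$ and all strings are affine on $[t_0,t]$. Let $\zeta$ be the velocity of $\eta$ there, and let $v_s$ be the slope of $\ell_s$. For a large admissible $N$ with $Nt \in \ZZ$, follow the strings through the truncations from $Nb(t)$ to $Nb(t-\frac1N)$. Their lengths and riggings change by bounded amounts, whereas strings of one color that are not identical in $b(t)$ differ by amounts of order $N$. So, after permuting identical strings, each $s$ loses exactly $v_s$ boxes.

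\emph{Only active strings move.} At any moment of this process, call
\[
y_s + \inner{h_{a(s)}}{N\eta(t) - \zeta}
\]
the \emph{slack} of a string $s$ of positive length. It starts at $-\zeta_{a(s)}$ if $s$ is singular in $b(t)$, and at a positive value of order $N$ otherwise. A box is removed only from a string with negative slack. Removing a box from $r$ raises the slack of $r$ by $1$, and it adds $A_{a(s),a(r)}$ to the slack of each other string $s$ that is at least as long. By induction, only active strings lose boxes.

The same argument applies at every time in $(t_0,t]$. So the strings with $v_s > 0$ are singular throughout this interval. The other strings keep their riggings, by the definition of $e_a^*$. It remains to identify the $v_s$ with the selected speeds.

\emph{The removed boxes form a rigged configuration.} Let $D$ be the set of active strings of length $\ell$ in $b(t)$. At any moment of the process, let $w_r$ be the number of boxes lost by $r$ so far, and for $s \in D$ put
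\[
\xi_s = (\text{slack of } s) + \Bigl\langle h_{a(s)},\ \zeta - \sum_{\ell_r(t) \leq \ell} w_r\alpha_r\Bigr\rangle.
\]
Initially $w_s = \xi_s = 0$. Removing a box from a string whose length in $b(t)$ differs from $\ell$ leaves every $\xi_s$ unchanged. Suppose that a box is removed from $r \in D$. Then $r$ is a shortest string of smallest slack in its color. So, among the strings of its color in $D$, it has the smallest $\xi_r$ and, subject to this, the largest $w_r$. The removal lowers $\xi_r$ by $1$. For $s \neq r$, it changes $\xi_s$ by $-A_{a(s),a(r)}$ if $w_s > w_r$, and not at all otherwise.

Thus the pairs $(w_s,\xi_s)$ evolve by the moves of Lemma~\ref{lemma:charge}. At the end, $w_s = v_s$ and all slacks are nonnegative. In view of Lemma~\ref{lemma:forest}, this gives conditions (a) and (b) of Lemma~\ref{lemma:greedy} for the weight
\[
\theta = \zeta - \sum_{\ell_r(t) < \ell}v_r\alpha_r.
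\]

For (c), let $E_R$ be nonempty, and repeat the argument at a time $t_1$ slightly less than $t$. There, $E_R$ is the set of all strings of its length, and the corresponding weight is $\theta' = \theta - \sum_{r \in D,\, v_r > R}v_r\alpha_r$. Each string of $E_R$ loses $R$ boxes and ends with slack $0$. Hence
\[
0 = C(E_R) = (\theta',E_R) - R\,(E_R,E_R) + R\,q(E_R) = (\theta',E_R) - R\,q(E_R).
\]

\emph{Conclusion.} Every set $S$ considered in step (1) of the selection consists of active strings. Indeed, the current weight is positive on $h_a$ for some color $a$ of $S$. So either $\zeta_a > 0$, or a string of adjacent color was selected earlier. In both cases the strings of color $a$ in $S$ are active, by induction. Since the support of a root is connected, so are all strings of $S$. We may therefore apply Lemma~\ref{lemma:greedy} to the lengths in increasing order. Singular strings of equal color and length are identical, so this proves the proposition.
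\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm:main}
Let $A$ be any generalized Cartan matrix, and let $\eta$ be any dominant path with endpoint $\lambda \in P^+$. Every $b \in \RC(\lambda)$ has a unique trajectory along $\eta$, and it satisfies $b(0) = \emptyset$. The formula
\[
\Phi_\eta(b)(t) = \eta(t) + \wt\bigl(b(t)\bigr)
\]
defines a crystal isomorphism $\Phi_\eta \colon \RC(\lambda) \longrightarrow B(\eta)$. In particular, $\RC(\lambda) \iso B(\lambda)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:construct}(2) at $t = T$ gives $\eps_c\bigl(b_k(T)\bigr) = \eps_c(\pi_k)$, and hence $\varphi_c^\lambda\bigl(b_k(T)\bigr) = \varphi_c(\pi_k)$. By~\eqref{eq:valid} and induction, a product $f_{c_n} \cdots f_{c_1}$ is therefore nonzero on $\emptyset \in \RC(\lambda)$ if and only if it is nonzero on $\eta$. So every $b \in \RC(\lambda)$ is of the form $b_n(T)$, and Proposition~\ref{prop:speeds} supplies a trajectory with $b(0) = \emptyset$.

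Along this trajectory the selection is independent of choices. Any other trajectory of $b$ therefore agrees with it on one affine piece after another, going down from $T$. This proves uniqueness, and it shows that
\[
\Phi_\eta(f_{c_n} \cdots f_{c_1}\emptyset) = f_{c_n} \cdots f_{c_1}\eta.
\]

Thus $\Phi_\eta$ commutes with each $f_c$ and preserves $\wt$, $\eps_c$, and $\varphi_c$. By Lemma~\ref{lemma:closed}, it also commutes with each $e_c$, so its image is $B(\eta)$. Finally, let $\Phi_\eta(b) = \Phi_\eta(b')$. A product of raising operators that takes $b$ to $\emptyset$ takes $b'$ to a configuration of the same weight, which must be $\emptyset$. Hence $b = b'$.
\end{proof}

\begin{cor}\label{cor:infinity}
For every generalized Cartan matrix, $\RC(\infty) \iso B(\infty)$.
\end{cor}

\begin{proof}
Under the isomorphisms $\Phi_{u_\lambda}$, the maps~\eqref{eq:limit} become the inclusions $\RC(\lambda) \subseteq \RC(\lambda+\mu)$. The union of these sets is $\RC(\infty)$.
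\end{proof}

Concretely, let $\rho$ satisfy $\rho_a = 1$ for all $a$. Any $b \in \RC(\infty)$ is $t\rho$-valid and has no singular strings for large $t$. Running the algorithm down the ray $t\rho$ turns $b$ into a path on $[0,\infty)$; compare the model for $B(\infty)$ in~\cite{LZ11}.

\section{Passing from paths to rigged configurations}\label{sec:inverse}

When the velocities of $\eta$ are dominant, a trajectory can be recovered from its path one straight segment at a time.

\begin{thm}\label{thm:inverse}
Let $\pi = \Phi_\eta(b)$. Suppose that on $[t',t]$, with $t'$ and $t$ rational, $\eta$ has a constant velocity $\zeta \in P^+$ and $\pi$ has a constant velocity $\theta$. Put $u = t-t'$. For any descent $(a_1,m_1),\dots,(a_k,m_k)$ from $\zeta$ to $\theta$, we have
\[
b(t) = F_\theta^u\,b(t'), \qquad\text{where}\quad F_\theta^u = (f_{a_1}^*)^{um_1} \cdots (f_{a_k}^*)^{um_k}.
\]
In particular, the Lakshmibai-Seshadri path with successive velocities $\theta^{(1)},\dots,\theta^{(r)}$ and durations $u_1,\dots,u_r$ corresponds to the rigged configuration $F_{\theta^{(r)}}^{u_r} \cdots F_{\theta^{(1)}}^{u_1}\emptyset$.
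\end{thm}

\begin{proof}
Trajectories are compatible with restriction to $[0,t]$, with dilation, and with speeding up a segment. We may therefore assume that $t = T$, $u = 1$, $\mu = \eta(t') \in P^+$, and $b(t') \in \RC(\mu)$. Let $\eta'$ be the restriction of $\eta$ to $[0,t']$, and cut $\pi$ at time $t'$ into paths $\pi'$ and $\pi''$.

Extend the word $(a_1,\dots,a_k)$ by listing all of $I$ repeatedly, more often than $b$ has boxes. For any configuration with at most as many boxes as $b$, the last round of truncations then removes nothing. We claim that
\[
\pi' = \Phi_{\eta'}(b'), \qquad \pi'' = \Phi_{u_\zeta}(b''),
\]
where, for some sequence of exponents $\mathbf{n}$, the record of $b$ at level $\mu$ is $(\mathbf{n};b')$ and the record of $b''$ at level $0$ is $(\mathbf{n};\emptyset)$.

We prove the claim, without assuming $\pi''$ straight, by applying lowering operators one at a time. It holds for $\emptyset$. Add $\zeta_c$ to all $c$-scores, and put $g = \inner{h_c}{\wt(\pi'')}$. The two records have the same scores at the positions of the word. Their final scores are $\varphi_c(\pi') + g$ and $g$, and $g$ is also the score of the last letter $c$. By Lemma~\ref{lemma:record}, the largest score within the word is therefore $\varphi_c^\zeta(b'') = \eps_c(\pi'') + g$. So $f_c$ acts on $b'$ if $\varphi_c(\pi') > \eps_c(\pi'')$, and otherwise it raises the same exponent in the record of $b$ as in that of $b''$. By~\eqref{eq:path_f}, the same inequality decides whether $f_c$ changes $\pi'$ or $\pi''$. This proves the claim.

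Theorem~\ref{thm:main} gives $b' = b(t')$. The straight path $\pi''$ equals $f_{a_k}^{m_k} \cdots f_{a_1}^{m_1}u_\zeta$, so $b'' = f_{a_k}^{m_k} \cdots f_{a_1}^{m_1}\emptyset$. By Lemma~\ref{lemma:descent}(2), $\mathbf{n} = (m_1,\dots,m_k,0,\dots,0)$. Undoing the truncations of $b$ gives the formula.
\end{proof}

\begin{remark}
In symmetrizable types, $*$ is Kashiwara's involution~\cite{SS18}. Theorem~\ref{thm:inverse}, followed by the exchange of riggings with coriggings and then by the algorithm of Section~\ref{sec:main}, therefore computes this involution on Littelmann paths. This application was anticipated in~\cite{SS18}. For a different combinatorial construction of the involution, see Joseph~\cite{J12}.
\end{remark}

\section{Extending Theorem~\ref{thm:main} to scaled vacancy numbers}\label{sec:scaled}

In~\cite{SS15}, the vacancy numbers may depend on positive integers $\gamma = (\gamma_a)_{a \in I}$, which come there from a diagram folding:
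\begin{equation}\label{eq:scaled}
p_i^{(a)} = -\sum_s \frac{A_{a,a(s)}}{\gamma_{a(s)}}\min\bigl(\gamma_ai,\ \gamma_{a(s)}\ell_s\bigr).
\end{equation}
Taking $i = 1$ and a single long string shows that these numbers are always integers if and only if
\begin{equation}\label{eq:integral}
\gamma_c \text{ divides } \gamma_aA_{ac} \text{ for all } a,c \in I.
\end{equation}
This necessary condition is the only one we need. Define $\RC_\gamma(\infty)$ and $\RC_\gamma(\lambda)$ as before, with the operators keeping the other coriggings fixed with respect to~\eqref{eq:scaled}.

\begin{thm}\label{thm:scaled}
For every generalized Cartan matrix and every $\gamma$ satisfying~\eqref{eq:integral}, we have $\RC_\gamma(\lambda) \iso B(\lambda)$ and $\RC_\gamma(\infty) \iso B(\infty)$.
\end{thm}

\begin{proof}
The roots $\alpha_a/\gamma_a$ and coroots $\gamma_ah_a$, on the lattice $P + \sum_a\ZZ\alpha_a/\gamma_a$, realize the generalized Cartan matrix $\widehat{A} = (\gamma_aA_{ac}/\gamma_c)$. Let $\widehat{b}$ be the configuration of type $\widehat{A}$ obtained from $b$ by multiplying the lengths and riggings of color $a$ by $\gamma_a$. This multiplies the coriggings of color $a$ by $\gamma_a$ as well, so $b$ is $\lambda$-valid exactly when $\widehat{b}$ is.

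By Lemma~\ref{lemma:dilation}, $f_a$ corresponds to $\widehat{f}_a^{\,\gamma_a}$ on configurations. By~\eqref{eq:path_f}, $f_a = \widehat{f}_a^{\,\gamma_a}$ on paths. Theorem~\ref{thm:main} for $\widehat{A}$ now shows that $b \mapsto \Phi_\eta(\widehat{b})$ is injective, commutes with the $f_a$, and preserves $\wt$ and $\eps_a$. Its image is the set generated from $\eta$ by the $f_a$, which is $B(\eta)$ by Theorem~\ref{thm:main} for $A$. So it is an isomorphism. The statement for $B(\infty)$ follows as in Corollary~\ref{cor:infinity}.
\end{proof}

\section{Extending Theorem~\ref{thm:main} to Borcherds algebras}\label{sec:borcherds}

In this section, $I$ is countable and $A$ is an integral \emph{Borcherds-Cartan matrix}. That is, the off-diagonal entries are as before, and each $a$ is either \emph{real} ($A_{aa} = 2$) or \emph{imaginary} ($A_{aa} \leq 0$). We assume neither symmetrizability nor an even diagonal. For imaginary $a$, one sets $\eps_a = 0$ and takes $e_a$ to be the partial inverse of $f_a$.

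We use the following results of Joseph and Lamprou~\cite[\S3.3, \S4--\S8]{JL09}. The crystal $B(\lambda)$ of generalized Lakshmibai-Seshadri paths is generated from $u_\lambda$ by the $f_a$, which on these paths are given by~\eqref{eq:path_f}. The maps~\eqref{eq:limit} are well defined and have direct limit $B(\infty)$. For a sequence $a_1,a_2,\dots$ in which each index occurs infinitely often, $B(\infty)$ embeds in the set of finitely supported sequences $(m_1,m_2,\dots)$, with the highest weight element going to zero. There $f_c$ raises one entry $m_i$ with $a_i = c$. For real $c$, it is the first one with the largest $c$-score. For imaginary $c$, it is the first one with $\sum_{j>i}A_{c,a_j}m_j = 0$.

On rigged configurations, we use the vacancy numbers~\eqref{eq:vacancy} and the operators of~\cite{SS21}. For imaginary $a$, the operator $f_a$ adds a new string of length $1$ and rigging $-A_{aa}/2$, keeping all other coriggings fixed. Let $\RC(\infty)$ again be generated from $\emptyset$ by the $f_a$.

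Following Ishii~\cite{I13}, replace each imaginary index by infinitely many real copies. Let $\widetilde{A}$ be the generalized Cartan matrix whose entry at two distinct indices is the entry of $A$ at the underlying indices. Only finitely many indices enter any one computation. The \emph{lift} $\widetilde{b}$ of $b$ gives each string of imaginary color $a$ its own copy of $a$ and lowers its rigging by $1 - A_{aa}/2$. It is defined up to permuting copies.

Under lifting, an imaginary $f_a$ becomes the lowering operator of an unused copy of $a$. So the lifts of the elements of $\RC(\infty)$ are exactly the elements of $\RC(\infty)$ of type $\widetilde{A}$ that have at most one box in each copy. Given $\lambda \in P^+$, let $\widetilde{\lambda}$ take the value $\lambda_a$ on the coroot of each index lying over $a$. Let $\RC(\lambda)$ consist of those $b \in \RC(\infty)$ whose lift is $\widetilde{\lambda}$-valid.

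\begin{thm}\label{thm:borcherds}
Let $A$ be any integral Borcherds-Cartan matrix and $\lambda \in P^+$. For $b \in \RC(\lambda)$, let $\ell_s(t)$ be the lengths in the trajectory of $\widetilde{b}$ along $u_{\widetilde{\lambda}}$. Then
\[
\Phi(b)(t) = t\lambda - \sum_s \ell_s(t)\alpha_s
\]
defines a crystal isomorphism $\RC(\lambda) \iso B(\lambda)$. Consequently, $\RC(\infty) \iso B(\infty)$.
\end{thm}

\begin{proof}
The algorithm is invariant under permuting copies, so $\Phi$ is well defined. For a real index or an unused copy, the function $H$ in~\eqref{eq:path_f} is the same for the path of $\widetilde{b}$ as for $\Phi(b)$. By Theorem~\ref{thm:main}, $\Phi$ therefore commutes with all $f_a$ and preserves $\wt$ and $\eps_a$. In particular, it maps onto $B(\lambda)$.

For injectivity, we extend records at level $0$ to imaginary colors $a$. To truncate in color $a$, apply to the lift the operators $e^*$ of the copies of $a$ for as long as possible. By Lemma~\ref{lemma:closed}, the strings removable at a given moment all have length $1$ and corigging $-1$ in the lift, so the choices do not matter. Truncating along $a_1,a_2,\dots$ eventually gives $\emptyset$, and the exponents $(m_1,m_2,\dots)$ determine $b$. It is enough to show that each $f_c$ changes these exponents by the rule recalled above, for then $\Phi(b)$ determines them.

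For real $c$, the proof of Lemma~\ref{lemma:record} applies without change. Let $c$ be imaginary. By Lemma~\ref{lemma:star}(1), $f_c$ commutes with truncation in the other colors and with the removal of the old strings of color $c$. Suppose that these removals, up to and including position $i$ with $a_i = c$, take $b$ to $b'$. In the lift of $f_cb'$, the new string has corigging
\[
-1 - \sum_{s \in b'}A_{c,a(s)}.
\]
It is removed as well exactly when this number is negative. That happens if and only if $\inner{h_c}{\wt(b')} = 0$, which is the condition $\sum_{j>i}A_{c,a_j}m_j = 0$. This is the required rule. The statement for $B(\infty)$ follows as in Corollary~\ref{cor:infinity}.
\end{proof}

\begin{prob}
The introduction of~\cite{SS18} also asks for an explicit bijection between rigged configurations and Mirkovi\'c-Vilonen polytopes, which we do not address. Can the vertices of the polytope be computed by a selection rule like that of Definition~\ref{def:selection}?
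\end{prob}

\end{document}
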